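\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbf G}}
\def\bT{{\mathbf T}}
\def\one{{\mathbf 1}}
\def\Ap{{\mathcal A}_p}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cR{{\mathcal R}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Sz{\operatorname{Sz}}
\def\cone{\operatorname{cone}}

\begin{document}

\title{The Quillen complex of a coprime action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D30; Secondary 05E45, 20D45}

\begin{abstract}
Let an elementary abelian $p$-group $A$ act on a finite $p'$-group~$N$.
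Quillen proved that the poset of nontrivial $p$-subgroups of $N\rtimes A$
is Cohen--Macaulay if $N$ is solvable, and asked whether solvability is
needed. We prove that the poset is Cohen--Macaulay, for $A$ of any rank,
whenever $N$ has no composition factor $L_2(2^p)$, $L_2(3^p)$, $U_3(2^p)$
or $\Sz(2^p)$. Over $\bZ[1/6]$ it is Cohen--Macaulay for every~$N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
The poset $\Ap(G)$ of nontrivial elementary abelian $p$-subgroups of a
finite group~$G$ links the local structure of~$G$ to its cohomology and
its modular representations. A basic case is $G=N\rtimes A$, where $N$ is
a $p'$-group and $A$ is elementary abelian of rank~$r$, because these
groups give the fibres of the map $\Ap(G)\to\Ap(G/O_{p'}(G))$ in general.
In 1978 Quillen proved that $\Ap(N\rtimes A)$ is Cohen--Macaulay, and so
is a wedge of $(r-1)$-spheres, when $N$ is solvable. He asked whether
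this remains true for all~$N$ \cite[Theorem~11.2 and Problem~12.3]{Qu}.

The published work on nonsolvable~$N$ concerns the two ends of the
range of degrees. For a faithful action, the top homology is nonzero by
an argument of Alperin (see~\cite{AS}). This is a case of Quillen's
better known conjecture on contractibility, of which a general proof has
been announced in~\cite{OA}. At the other end, Aschbacher~\cite{As}
conjectured simple connectivity for $r\geq3$ and proved it for most
simple composition factors. Segev~\cite{Se} added further cases, and
consequences are discussed in~\cite{Gr,MP}.

Our aim is to treat all the degrees in between. We answer Quillen's
question affirmatively, in every rank, provided that $N$ has no
composition factor among the four groups
\[
L_2(2^p),\qquad U_3(2^p),\qquad \Sz(2^p),\qquad L_2(3^p).
\]
Even these are allowed, unless an element of $A$ induces a field
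automorphism on one of them. In that remaining case our answer is
incomplete. We prove that the homology below the top degree is finite
and involves at most the primes $2$ and~$3$, but we do not prove that it
vanishes. The precise statement is Theorem~\ref{thm:main}.

The problem reduces to the case in which $N$ is a direct power of a
simple group~$L$. The hard case is that in which the stabilizer $A_0$ of
a factor acts on it by field automorphisms.

A related gluing argument is due to Carlson and Th\'evenaz~\cite{CT}.
For a group with an abelian Sylow subgroup, they build a weak
homomorphism, in the sense of Balmer~\cite{Ba}, from characters of the
centralizers of $p$-subgroups. By the Frattini argument each character
is determined by its restriction to a smaller subgroup, and this
uniqueness makes the characters compatible. In degree one we use a
similar principle, with nonabelian targets. In higher degrees we use
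an equality $L=\langle Q,J\rangle$, where
$Q$ is solvable and $J$ is centralized by~$A_0$. We show that the
obstruction to gluing, taken relative to~$Q$, is determined by its
restriction to~$J$. There it vanishes, because $A_0$ acts trivially.

That restriction theorem is the main new ingredient. Its proof adapts
the deletion and contraction method of matroid theory (see~\cite{Bj}).
It applies to acyclic spaces, which we use in place of classifying
spaces in the spirit of Dror~\cite{Dr}. A theorem of Kov\'acs~\cite{Ko}
allows us to return to the groups. The classification of the finite
simple groups is used only through Theorem~\ref{thm:simple}.

Section~\ref{sec:prelim} contains reductions, and
Section~\ref{sec:weak} deals with the fundamental group. The
restriction theorem is proved in Section~\ref{sec:labels}. It is applied
to wreath products in Section~\ref{sec:wreath} and to field
automorphisms in Section~\ref{sec:main}. We close with two examples.

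\section{The Quillen complex and the reduction to simple groups}
\label{sec:prelim}

\noindent
We fix primes $p$ and~$\ell$, possibly equal, and put $k=\bF_\ell$.
The letter $A$ denotes an elementary abelian $p$-group of rank~$r$
acting on a finite $p'$-group~$N$, and $X(N,A)=\Ap(N\rtimes A)$.
An element of this poset has the form $nPn^{-1}$ for a unique nontrivial
subgroup $P\leq A$ and a unique coset $nC_N(P)$. We often use the
standard fact that, for $A\neq1$, the centralizers of the hyperplanes
of~$A$ generate~$N$.

We call $X(N,A)$ \emph{spherical} if it is $(r-2)$-connected, and
\emph{spherical over~$k$} if $\widetilde H_j(X(N,A);k)=0$ for $j<r-1$.
The elements above $P$ form the poset $X(C_N(P),A/P)$, and the open
intervals that are bounded above are Tits buildings. Hence $X(N,A)$ is
Cohen--Macaulay, in Quillen's homotopical sense, if and only if
$X(C_N(P),A/P)$ is spherical for all $P<A$. The same holds over~$k$.

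Spaces are simplicial sets, and $BG$ is the nerve of~$G$, with universal
cover~$EG$. For a chain complex~$C$, the notation $C\geq m$ means that
$H_j(C)=0$ for $j<m$. If $Z$ is a subspace of a space with an action
of~$A$, and $W$ is a local system on~$Z$, we put
\[
S_A(Z;W)=C_*(Z,Z_{\rm sing};W),
\]
where $Z_{\rm sing}$ consists of the simplices of $Z$ that are fixed by
some nontrivial element of~$A$.

\begin{lemma}\label{lem:sing}
There are isomorphisms of $kN$-modules
\[
H_j\big(S_A(BN;kN)\big)\cong\widetilde H_{j-1}(X(N,A);k),
\]
compatible with passage to subgroups of~$A$. If $S_A(BN;kN)\geq m$, then
$S_A(BN;W)\geq m$ for every $kN$-module~$W$, and $H_m(S_A(BN;k))$ is the
space of coinvariants of $H_m(S_A(BN;kN))$.
\end{lemma}

\begin{proof}
The preimage of $(BN)_{\rm sing}$ in $EN$ is the union of the
contractible subspaces $n\,EC_N(P)$, indexed by $X(N,A)$. The indices of
those that contain a given simplex have a largest element. So the union
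is equivalent to the homotopy colimit, which is equivalent to $X(N,A)$.
The last sentence holds because $S_A(BN;kN)$ is a complex of free
modules.
\end{proof}

\begin{thm}[Quillen]\label{thm:Quillen}
\leavevmode
\begin{itemize}
\item[(a)] If $N$ is solvable, then $X(N,A)$ is spherical.
\item[(b)] Let $N_1$ be an $A$-invariant normal subgroup of~$N$. If
$X(N_1,P)$ is spherical for $1\neq P\leq A$, and $X(N/N_1,A)$ is
Cohen--Macaulay, then $X(N,A)$ is spherical. The same holds over~$k$.
\end{itemize}
\end{thm}

Part (a) is contained in \cite[Theorem~11.2]{Qu}. Part (b) is the fibre
theorem \cite[Theorem~9.1]{Qu} for the map $X(N,A)\to X(N/N_1,A)$. For
its homological form see also~\cite{BWW}. The next observation is also
well known (see~\cite{As,MP}).

\begin{lemma}\label{lem:hyper}
Let $r\geq2$ and let $H$ be a hyperplane of~$A$. Up to homotopy,
$X(N,A)$ is obtained from $X(N,H)$ by attaching cones on copies of the
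posets $X(C_N(P),H)$, where $A=H\times P$. If these posets are spherical
over~$k$, then
$\widetilde H_j(X(N,H);k)\to\widetilde H_j(X(N,A);k)$ is surjective for
$j\leq r-2$.
\end{lemma}

\begin{proof}
The subgroups that meet $NH$ nontrivially form a subposet, which
retracts onto $X(N,H)$ by intersection. The other elements are minimal.
Each is conjugate to a complement $P$ of~$H$, whose link is
$X(C_N(P),H)$.
\end{proof}

If $A$ is not faithful, then $N\rtimes A$ has a nontrivial central
$p$-subgroup and $X(N,A)$ is contractible. Suppose that $A$ is faithful,
and that $N$ is nonabelian with no proper nontrivial $A$-invariant
normal subgroup. Then $A$ permutes the simple factors of $N$
transitively. The stabilizer $A_0$ of a factor~$L$ acts faithfully
on~$L$. Choosing a complement $\Omega$ of~$A_0$, we obtain
\begin{equation}\label{eq:minimal}
N=L^\Omega,\qquad A=\Omega\times A_0 .
\end{equation}
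Here $L^\Omega$ is the group of functions $\Omega\to L$. The group
$\Omega$, written additively, acts by translation, and $A_0$ acts on the
values. We call this action \emph{twisted} if $A_0\neq1$.

We define
\[
\cE_2=\{L_2(2^p),\,U_3(2^p),\,\Sz(2^p)\},\qquad \cE_3=\{L_2(3^p)\},
\]
and $\cE_\ell=\emptyset$ for $\ell\geq5$. Part (a) of the following is
\cite[Theorem~7.1.2]{GLS}. Part (b) is contained in
\cite[Theorem~4.1]{Fl}, the maximality statement being due to Burgoyne,
Griess and Lyons~\cite{BGL}.

\begin{thm}\label{thm:simple}
Suppose that the action \eqref{eq:minimal} is twisted, and let
$C=C_L(A_0)$.
\begin{itemize}
\item[(a)] We have $|A_0|=p$ and $L=\bG^F/Z(\bG^F)$, where $\bG$ is a
simply connected simple algebraic group in some characteristic~$s$.
Moreover $F=F_0^p$ for a Steinberg endomorphism $F_0$ that induces a
generator of~$A_0$.
\item[(b)] If $L\notin\cE_s$, then $C$ is a maximal $A_0$-invariant
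subgroup of~$L$, and its socle $C_0$ is nonabelian simple. We have
$C=C_0$ unless $C$ is $Sp_4(2)$, $G_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$.
\end{itemize}
\end{thm}

A \emph{generating pair} for~$L$ will mean an $A_0$-invariant solvable
subgroup~$Q$, together with a subgroup $J\leq C$, such that
$L=\langle Q,J\rangle$ and $J$ is the normal closure of $Q\cap J$ in~$J$.

\begin{lemma}\label{lem:pairs}
In the twisted case there is a generating pair with $Q$ an $s$-group and
$J=C$. If $L\notin\cE_\ell$, there is a generating pair with $Q$ an
$\ell'$-group.
\end{lemma}

\begin{proof}
By coprime action, $C$ is the image of~$\bG^{F_0}$. Let $Q$ be the Sylow
$s$-subgroup of $L$ given by an $F_0$-stable Borel subgroup. Then
$Q\cap C$ is a Sylow $s$-subgroup of~$C$. Its normal closure is~$C$,
since $\bG^{F_0}$ is generated by unipotent elements
\cite[Theorem~12.4]{St}. An element of $C$ that represents the longest
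element of the Weyl group conjugates $Q$ to an opposite Sylow subgroup,
so $\langle Q,C\rangle=L$. This proves the first assertion, and the
second if $\ell\neq s$.

Now let $\ell=s$ and $L\notin\cE_s$. Choose $x\in C_0$ of prime order
different from~$s$. In the four cases where $C\neq C_0$, choose it of
order $5$, $7$, $7$, $13$, respectively. Let $\bT$ be an $F_0$-stable
maximal torus containing a preimage of~$x$ in $\bG^{F_0}$, and let $Q$
be the image of~$\bT^F$. We claim that $(Q,C_0)$ is a generating pair.
As $C_0$ is simple and $x\in Q$, it remains to show that
$M=\langle Q,C_0\rangle$ equals~$L$.

First, $C$ normalizes~$M$. This is clear if $C=C_0$. In the other four
cases, $\langle x\rangle$ is a self-centralizing Sylow subgroup of~$C$
\cite{At}. The connected reductive group $C_\bG(x)$ thus has no
nontrivial $F_0$-fixed unipotent element, so it equals~$\bT$. Hence
$N_C(\langle x\rangle)$ normalizes~$Q$, and $C=C_0N_C(\langle x\rangle)$
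by the Frattini argument.

Second, $Q\not\leq C$. Let $n=\dim\bT$. The eigenvalues $\mu$ of $F_0$
on the character group of $\bT$ have a common absolute value~$q$, and
\[
|\bT^F:\bT^{F_0}|=\prod_\mu\frac{|\mu^p-1|}{|\mu-1|}
\geq\Big(\frac{q^p-1}{q+1}\Big)^n>2^n\geq|Z(\bG)| .
\]
The strict inequality holds for $q\geq2$ because $p\geq3$. If $q<2$,
then either $L={}^2G_2(3^p)$ with $q=\sqrt3$ and $p\geq5$, or
$L={}^2F_4(2^p)$ with $q=\sqrt2$ and $p\geq7$, and it holds again. So
$\bT^F$ is not contained in $\bG^{F_0}Z(\bG)$.

The maximality of $C$ now gives $MC=L$. Therefore $M$ is normal in~$L$,
and $M=L$.
\end{proof}

We also need one computation with trivial coefficients.

\begin{lemma}\label{lem:trivial}
Let $L$ be a perfect finite $p'$-group and let $h=\dim\Omega\geq1$. Then
$S_\Omega(BL^\Omega;k)\geq h+1$.
\end{lemma}

\begin{proof}
If $\ell=p$, then $BL^\Omega$ and all its fixed subspaces are acyclic
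over~$k$, and the complex is acyclic by the Mayer--Vietoris sequence.

Let $\ell\neq p$. By Kov\'acs' theorem \cite{Ko} (see also
\cite[Theorem~2.1]{Ku}), the ideal of the monoid algebra
$k[\End(\Omega)]$ spanned by the singular linear maps has an identity
element~$e$. The monoid acts on $(BL)^\Omega$ by precomposition. A
function $f$ has a nonzero period if and only if $f=f\circ\alpha$ for
some singular~$\alpha$, and every $f\circ\alpha$ with $\alpha$ singular
has one. Hence $e$ projects the chains onto those of the singular
subspace, and the relative cohomology is $(1-e)H^*(BL^\Omega;k)$.

Let $j\leq h$. Since $H^1(BL;k)=0$, the K\"unneth formula shows that
$H^j(BL^\Omega;k)$ is spanned by classes $z$ pulled back from products
$BL^T$, with $T\subseteq\Omega$ and $|T|\leq j/2<h$. Some singular
$\alpha$ is the identity on~$T$. Then $z=\alpha z=e\alpha z=ez$.
\end{proof}

\section{Weak homomorphisms and the fundamental group}\label{sec:weak}

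\noindent
A weak homomorphism of $N\rtimes A$, in the sense of \cite{Ba,CT},
restricts to a character of each centralizer $C_N(P)$ with
$1\neq P\leq A$. We need the variant with an arbitrary target.

\begin{defi}
A {\em weak homomorphism} from $N$ to a group $M$ is a family of
homomorphisms $C_N(P)\to M$, for $1\neq P\leq A$, which is compatible
with the inclusions among the centralizers.
\end{defi}

The universal weak homomorphism has its values in the colimit
$\widetilde N$ of the centralizers. By Tits' lemma (see~\cite{AH}),
$X(N,A)$ is connected if and only if $\widetilde N\to N$ is surjective,
and then its fundamental group is the kernel of this map. In particular,
$X(N,A)$ is connected for $r\geq2$.

\begin{prop}\label{prop:pi1}
If $r\geq3$, then $X(N,A)$ is simply connected. Equivalently, every weak
homomorphism extends uniquely to a homomorphism on~$N$.
\end{prop}

\begin{proof}
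By Lemma~\ref{lem:hyper} and van Kampen's theorem, we may assume that
$r=3$. By Theorem~\ref{thm:Quillen} and induction on~$|N|$, we may
assume that the action is~\eqref{eq:minimal}. If $A_0=1$, let $\cR$ be
the set of cyclic subgroups of~$L$. Otherwise let $\cR=\{Q,C\}$ be the
first generating pair of Lemma~\ref{lem:pairs}.

For $R\in\cR$, the restriction to $R^\Omega$ of the universal weak
homomorphism extends uniquely to a homomorphism
$\psi_R:R^\Omega\to\widetilde N$. This follows from Quillen's theorem if
$R$ is solvable, and from $C^\Omega=C_N(A_0)$ if $R=C$. The images of
the $\psi_R$ generate~$\widetilde N$, because each $C_N(P)$ is generated
by its intersections with the groups~$R^\Omega$. For $a\in\Omega$, let
$R_a$ be the factor of $R^\Omega$ at~$a$, and let $I_a$ be the subgroup
generated by all the $\psi_R(R_a)$.

We claim that $[I_a,I_b]=1$ for $a\neq b$. It suffices to compare two
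members $R,R'$ of~$\cR$ such that $R$ is solvable and $R'$ is
centralized by~$A_0$. For a hyperplane $U$ of~$\Omega$, let $Z_U$ be the
group of functions $\Omega\to R'$ that are constant on the cosets of $U$
and trivial on $a+U$. The group $R^{a+U}$ of functions supported on
$a+U$ is generated by the fixed points of the nontrivial subgroups $P$
of the rank two group $U\times A_0$. These fixed points commute with
$Z_U$ inside $C_N(P)$. Thus $\psi_R(R_a)$ commutes with
$\psi_{R'}(Z_U)$. The groups $Z_U$ are normalized by the constant
functions, and generate $(R')^\Omega$ together with them. So they
generate the group of all functions that are trivial at~$a$, and the
claim follows.

Suppose that $x_1\cdots x_m=1$ in~$L$, with $x_i\in R_i\in\cR$. Let
$w_a\in I_a$ be the corresponding product of lifts at~$a$. By the claim,
$\prod_aw_a$ is the product of the lifts of the constant
functions~$x_i$. It can be computed in $C_N(\Omega)\cong L$, so it
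equals~$1$. Hence $w_a$ lies both in $I_a$ and in $\prod_{b\neq a}I_b$,
and it is central. Such elements generate the kernel of
$\widetilde N\to N$. So $\pi_1X(N,A)$ is a finitely generated abelian
group, and $N$ acts trivially on $H_1(X(N,A);k)$.

This module is a quotient of $H_1(X(N,\Omega);k)$, by
Lemma~\ref{lem:hyper} if $A_0\neq1$. The latter has no nonzero
coinvariants, by Lemmas \ref{lem:sing} and~\ref{lem:trivial}. Therefore
$H_1(X(N,A);k)=0$ for every~$\ell$, and the fundamental group is trivial.
\end{proof}

\section{A system of labelled complexes}\label{sec:labels}

\noindent
In this section $\Omega$ is an $\bF_p$-vector space of dimension~$d$,
and $\Omega^\#=\Omega\setminus\{0\}$. We write $k[Z;W]$ for the
simplicial vector space of chains of $Z$ with local coefficients~$W$.
Tensor products of simplicial vector spaces are taken degreewise, while
homology and mapping cones are those of the associated chain complexes.
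The Eilenberg--Zilber and K\"unneth theorems are used without comment.

Let $K\subseteq Y$ be spaces. A simplex of $Y^{\Omega^\#}$ is a function
$f$ on~$\Omega^\#$. We call a subspace $U\leq\Omega$ \emph{admissible}
for~$f$ if $f$ maps $U^\#$ into~$K$ and is constant on every coset of
$U$ other than~$U$. Then $f$ induces a function $\bar f$ on
$(\Omega/U)^\#$. A larger subspace $U'$ is admissible for $f$ if and only
if $U'/U$ is admissible for~$\bar f$.

If $U$ and $V$ are admissible, so is $U+V$. Indeed, $f(u+v)=f(v)\in K$
for $u\in U$ and $v\in V\setminus U$, and outside $U+V$ the function is
invariant under both subspaces. Hence there is a largest admissible
subspace~$U_f$, and simplicial operators can only enlarge it. We call
$f$ \emph{primitive} if $U_f=0$.

Given local systems $W_a$ on~$Y$, for $a\in\Omega^\#$, we write
$W_T=\bigotimes_{a\in T}W_a$. We let
\[
E(\Omega;Y,K)=k[Y^{\Omega^\#};W_{\Omega^\#}]\,\big/\,
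(\text{simplices that are not primitive}).
\]
On a quotient $\Omega/U$ we always use the local systems~$W_{a+U}$.

\begin{defi}
An {\em acyclic pair} is a pair of pointed spaces $K\subseteq Y$, both
with the $k$-homology of a point, such that $\Gamma=\pi_1Y$ is the normal
closure of the image $\Gamma_K$ of~$\pi_1K$.
\end{defi}

Fix such a pair. To study $E$ by induction we place it in a larger
family. A \emph{label} is a pair $(W,D)$, consisting of a
$k\Gamma$-module $W$ and a simplicial vector space~$D$, together with a
map $k[K;W]\to D$ such that the induced map $W\to H_0D$ is surjective.
Morphisms and exact sequences of labels are defined componentwise. The
label is \emph{standard} if $D=k[K;W]$. It is \emph{essential} if
\[
\ker(W\to H_0D)+[W,\Gamma]=W .
\]
The label $\varepsilon=(k,0)$ is essential, and so is every label whose
space of coinvariants $W_\Gamma$ is zero. The diagonal of $K$ makes
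$(W\otimes W',D\otimes D')$ a label. This product is associative and
symmetric, with unit $\one=(k,k)$.

\begin{lemma}\label{lem:tensor}
The product of an essential label and any label is essential.
\end{lemma}

\begin{proof}
Let $(W,D)$ be essential and let $W_0=\ker(W\to H_0D)$. It suffices to
show that a $\Gamma$-invariant linear form $\phi$ on $W\otimes W'$ that
vanishes on $W_0\otimes W'$ is zero. Since $W_0\supseteq[W,\Gamma_K]$,
the stabilizer of $\phi$ in $\Gamma\times\Gamma$ contains
$\Gamma_K\times1$. It also contains the diagonal, so it contains
$\Gamma\times1$. Thus $\phi$ vanishes on $[W,\Gamma]\otimes W'$ as well.
\end{proof}

A \emph{labelling} of $\Omega$ assigns a label $(W_a,D_a)$ to each
$a\in\Omega^\#$. It induces a labelling of each quotient $\Omega/U$, by
taking products over cosets. It is \emph{spanning} if the vectors with
essential labels span~$\Omega$. By Lemma~\ref{lem:tensor}, this property
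passes to quotients.

Put $D_U=\bigotimes_{a\in U^\#}D_a$. We define $\cC(\Omega)$ as the
following quotient of
\[
\bigoplus_{U\leq\Omega}D_U\otimes
k[Y^{(\Omega/U)^\#};W_{\Omega\setminus U}] .
\]
For $U\leq U'$, the simplicial vector space
\[
D_U\otimes k[K^{(U'/U)^\#}\times Y^{(\Omega/U')^\#};W_{\Omega\setminus U}]
\]
is contained in the summand of index~$U$. It also maps to the summand of
index~$U'$, through the structure maps of the labels of~$\Omega/U$. We
identify each of its elements with its image.

A generator lying over a function $g$ on $(\Omega/U)^\#$ can be moved to
the summand with $U'/U=U_g$, where the function becomes primitive. By
associativity, the result is the same whether this is done at once or
in stages. So in each simplicial degree we have a natural decomposition
\[
\cC(\Omega)=\bigoplus_{U\leq\Omega}D_U\otimes E(\Omega/U;Y,K),
\]
and the summands give the quotients of a filtration by~$\dim U$. Three
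properties follow.
\begin{itemize}
\item[(C1)] As a functor of any one label, $\cC(\Omega)$ is exact and
commutes with direct sums. It preserves weak equivalences in each~$D_a$.
\item[(C2)] For a line $\lambda\leq\Omega$, the summands with
$U\geq\lambda$ form a subobject $D_\lambda\otimes\cC(\Omega/\lambda)$.
The quotient does not depend on the $D_b$ with $b\in\lambda^\#$.
\item[(C3)] If all the labels are standard, then
$\cC(\Omega)=\bigotimes_ak[Y;W_a]$. If all the $D_a$ are zero, then
$\cC(\Omega)=E(\Omega;Y,K)$.
\end{itemize}

\begin{lemma}\label{lem:coloop}
Let $H$ be a hyperplane of~$\Omega$ and let $b\notin H$. If $b$ has the
label~$\varepsilon$, and every other vector outside $H$ has the
label~$\one$, then $\cC(\Omega)$ is acyclic.
\end{lemma}

\begin{proof}
First suppose that all the labels outside $H$ are~$\one$. Then
$D_U=D_{U\cap H}$. Restriction of functions along
$H/(U\cap H)\hookrightarrow\Omega/U$ respects the identifications, and
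defines a map $\rho:\cC(\Omega)\to\cC(H)$. We show by induction on $d$
that $\rho$ is a weak equivalence.

Let $a\in H^\#$ and $\lambda=\langle a\rangle$. On the subobjects in
(C2), the map $\rho$ is the identity of $D_\lambda$ tensored with the
analogous map for $\Omega/\lambda$. This is a weak equivalence by
induction. So the homology of $\cone(\rho)$ does not depend on~$D_a$,
and we may assume that the labels on $H$ are standard. Since $K$ is
acyclic, we may also replace each $\one$ by the standard label
$(k,k[K])$. By (C3), $\rho$ is then induced by the projection
$Y^{\Omega^\#}\to Y^{H^\#}$. It is a weak equivalence because $Y$ is
acyclic.

Now take $\lambda=\langle b\rangle$. The map $\rho$ restricts to an
isomorphism from the subobject $\cC(\Omega/\lambda)$ onto $\cC(H)$, so
the quotient by this subobject is acyclic. By (C2), that quotient is the
complex obtained by giving $b$ the label~$\varepsilon$.
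\end{proof}

Let $(Y',K')\subseteq(Y,K)$ be a second acyclic pair. A label restricts
to $(Y',K')$ by keeping $D$ and composing with $k[K';W]\to k[K;W]$.
Restriction preserves products and the labels $\one$ and~$\varepsilon$.
It gives a complex $\cC'(\Omega)$ and a natural map
$\cC'(\Omega)\to\cC(\Omega)$. We can now prove the restriction theorem.

\begin{thm}\label{thm:labels}
Suppose that the labelling of $\Omega$ is spanning.
\begin{itemize}
\item[(a)] $\cC(\Omega)\geq d$.
\item[(b)] If $\Gamma$ is generated by $\Gamma_K$ and the image
$\Gamma'$ of $\pi_1Y'$, then
\[
\cone\big(\cC'(\Omega)\to\cC(\Omega)\big)\geq d+1 .
\]
\end{itemize}
\end{thm}

\begin{proof}
We prove (a) for all acyclic pairs before proving~(b), but the
reductions are the same. Put $\cF=\cC$ and $m=d$ in case~(a). Let $\cF$
be the cone and $m=d+1$ in case~(b). Properties (C1) and (C2) and
Lemma~\ref{lem:coloop} hold for~$\cF$. We use induction on~$d$, the case
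$d=0$ being clear.

\smallskip
\emph{Step 1. Let $(W_b,D')\to(W_b,D_b)$ be a morphism of labels that is
the identity on~$W_b$. It suffices to prove the bound with $D'$ in place
of~$D_b$.}

Put $\lambda=\langle b\rangle$. By (C2), the cone of the map between the
two values of $\cF(\Omega)$ is equivalent to
\[
\cone(D'\to D_b)\otimes\bigotimes_{a\in\lambda^\#\setminus\{b\}}D_a
\otimes\cF(\Omega/\lambda).
\]
The first factor is $\geq1$, because $H_0D'\to H_0D_b$ is surjective.
The last is $\geq m-1$ by induction. So the cone is $\geq m$, as
required.

\smallskip
Call a label \emph{null} if it is standard and $H_0(Y;W)=H_1(Y;W)=0$.
A null label is essential.

\smallskip
\emph{Step 2. It suffices to treat spanning labellings in which every
label is $\one$, $\varepsilon$ or null.}

We modify one label $(W,D)$ at a time, using~(C1). Let $W_1=[W,\Gamma]$.
Since $H_1(Y;k)=0$, we have $(W_1)_\Gamma=0$. If the label is essential,
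then $W_1$ maps onto $H_0D$, and there is an exact sequence of essential
labels
\[
0\longrightarrow(W_1,D)\longrightarrow(W,D)\longrightarrow
(W_\Gamma,0)\longrightarrow0 .
\]
Its last term is a sum of copies of~$\varepsilon$. If the label is not
essential, then changing it does not affect the spanning property. By
Step~1 we may take it to be standard. It is then an extension of the
standard labels of $W_1$ and $W_\Gamma$, and the latter is weakly
equivalent to a sum of copies of~$\one$.

We are left with a label $(W,D)$ such that $W_\Gamma=0$. Regard
$Z=H_1(Y;W)=H_1(\Gamma;W)$ as a trivial module. The connecting map gives
an isomorphism $\Ext^1_{k\Gamma}(W,Z)\cong\Hom_k(H_1(\Gamma;W),Z)$. Let
$\widetilde W$ be the extension corresponding to the identity. Since
$H_1(Y;Z)=0$, the long exact sequence shows that
$H_0(Y;\widetilde W)=H_1(Y;\widetilde W)=0$. In the exact sequence of
essential labels
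\[
0\longrightarrow(Z,0)\longrightarrow(\widetilde W,D)\longrightarrow
(W,D)\longrightarrow0,
\]
the bound for the first two terms implies the bound for the third. The
first is a sum of copies of~$\varepsilon$. By Step~1, the second may be
replaced by a null label.

\smallskip
\emph{Step 3. We may assume that $\varepsilon$ does not occur.}

Suppose that $b$ has the label~$\varepsilon$. If the other vectors with
essential labels span~$\Omega$, we apply Step~1 to
$\one\to\varepsilon$. This gives a spanning labelling with one
$\varepsilon$ fewer. If not, they span a hyperplane $H$ with
$b\notin H$. All the other labels outside $H$ are then~$\one$, and
$\cF(\Omega)$ is acyclic by Lemma~\ref{lem:coloop}.

\smallskip
\emph{Step 4. The remaining case.}

Now every label is null or~$\one$, and the vectors with null labels
span~$\Omega$. By (C1) and (C3), $\cC(\Omega)$ is equivalent to
$\bigotimes_ak[Y;W_a]$. At least $d$ of the factors are $\geq2$, so
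$\cC(\Omega)\geq2d\geq d+1$. This finishes the proof of~(a).

In case (b), a null label satisfies
\[
\ker(W\to H_0D)+[W,\Gamma']=[W,\Gamma_K]+[W,\Gamma']=[W,\Gamma]=W .
\]
So its restriction to $(Y',K')$ is essential, and $\cC'(\Omega)\geq d$
by~(a). Together with $\cC(\Omega)\geq d+1$, this shows that the cone is
$\geq d+1$.
\end{proof}

Every label $(W,0)$ is essential, so (C3) gives the form of the theorem
that we use.

\begin{cor}\label{cor:E}
For an acyclic pair and any modules~$W_a$, we have
$E(\Omega;Y,K)\geq d$. If $\Gamma=\langle\Gamma_K,\Gamma'\rangle$, then
the cone of $E(\Omega;Y',K')\to E(\Omega;Y,K)$ is $\geq d+1$.
\end{cor}

\section{Wreath products}\label{sec:wreath}

\noindent
We next compare a simple group with an acyclic pair that maps to it.
Such pairs are easy to construct.

\begin{lemma}\label{lem:model}
Let $J$ be a finite group that is the normal closure of an
$\ell'$-subgroup~$R$. Then there is an acyclic pair $(Y,BR)$ and a map
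$Y\to BJ$ that extends the inclusion of $BR$ and is surjective on
fundamental groups.
\end{lemma}

\begin{proof}
Attach to $BR$ a loop $e_x$ for each $x\in J$. Write $x$ as a product of
conjugates $yzy^{-1}$ with $y\in J$ and $z\in R$, and let $w_x$ be the
corresponding product of the loops $e_yze_y^{-1}$. Attach a disc along
each $e_x^{-1}w_x$. The fundamental group of the resulting space $Y$ is
the normal closure of~$R$, and $e_x\mapsto x$ defines the map to~$BJ$.
The relative cellular boundary map of $(Y,BR)$ is minus the identity
matrix. So $Y$ has the same homology as~$BR$.
\end{proof}

Let $L$ be a nonabelian simple $p'$-group, let $Q$ be a nontrivial
solvable $\ell'$-subgroup, and put $K=BQ$. Let $(Y,K)$ be any acyclic
pair with a map $Y\to BL$ that extends the inclusion of~$K$ and is
surjective on fundamental groups. Put $N=L^\Omega$ and $h=\dim\Omega$.
For $Z=Y$ or $Z=BL$, let
\[
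Z^\Omega_K=\{f\in Z^\Omega\mid f(0)\in K\}.
\]

For $f\in Z_K^\Omega$, define $U_f$ by restricting $f$ to~$\Omega^\#$.
Every nonzero period of $f$ spans an admissible line. Hence the periods
of $f$ are exactly the periods of its restriction to~$U_f$. Filtering by
$\dim U_f$, we see that $S_\Omega(Z_K^\Omega)$ has a filtration whose
quotients are sums of the complexes
\begin{equation}\label{eq:filter}
S_U(K^U)\otimes E(\Omega/U;Z,K),\qquad U\leq\Omega .
\end{equation}
The term with $U=0$ is a quotient of the whole complex. This holds for
any coefficients that are a tensor product over the points of~$\Omega$,
and it is natural in~$Z$. Since $Q$ is solvable,
Theorem~\ref{thm:Quillen} and Lemma~\ref{lem:sing} give
$S_U(K^U)\geq\dim U$.

\begin{prop}\label{prop:wreath}
The poset $X(N,\Omega)$ is spherical over~$k$, and the map
\[
H_h\big(S_\Omega(Y_K^\Omega;kN)\big)\longrightarrow
H_h\big(S_\Omega(BN;kN)\big)
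\]
is surjective.
\end{prop}

\begin{proof}
Let $\Phi_h$ be the cone of $E(\Omega;Y,K)\to E(\Omega;BL,K)$, with all
$W_a=kL$. We prove the proposition together with the bound
$\Phi_h\geq h+1$, by induction on~$h$. The case $h=0$ is clear, so let
$h\geq1$. Put
\[
S(Z)=S_\Omega(Z^\Omega;kN),\qquad
P(Z)=S_\Omega\big(Z_K^\Omega;k[Q\times L^{\Omega^\#}]\big).
\]
By \eqref{eq:filter} and Corollary~\ref{cor:E}, we have $P(Y)\geq h$.

We first compare $P(Z)$ with $S(Z)$. Let $\widetilde Z\to Z$ be the
connected covering with group~$L$. Then $S(Z)$ is the chain complex of
the pair $(\widetilde Z^\Omega,\bigcup_{U\neq0}T_U)$, where $T_U$
consists of the functions whose values on each coset of $U$ lie in a
single $L$-orbit. Evaluation at $0$ makes each $T_U$ a product bundle
over~$\widetilde Z$, and $T_U\cap T_V=T_{U+V}$. By the Mayer--Vietoris
sequence, the pullback of the pair to any simplex of $\widetilde Z$ has
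the same homology as its fibre over each vertex. So there is a Serre
spectral sequence for the pair over~$\widetilde Z$. The part over the
contractible subspace $EQ\subseteq\widetilde Z$ has chain
complex~$P(Z)$, so the homology of the fibre is $H_*P(Z)$.

For $Z=BL$ the base is contractible, and $H_*P(BL)\cong H_*S(BL)$. For
$Z=Y$ the base is connected. Thus $S(Y)\geq h$, and $H_hP(Y)\to H_hS(Y)$
is surjective.

For $j\leq h$, let $M_j$ be the cokernel of $H_jS(Y)\to H_jS(BL)$. It is
a module for $N\rtimes\Omega$. By the above, it is the $j$th homology of
the cone of $P(Y)\to P(BL)$. Filter this cone as in~\eqref{eq:filter}.
For $U\neq0$ the coefficients on $\Omega/U$ are free, so by induction the
term of index $U$ is $\geq\dim U+(h-\dim U+1)$. Only $U=0$ remains, and
we obtain
\[
M_j\cong H_j(k[EQ]\otimes\Phi_h)\cong H_j(\Phi_h)\qquad(j\leq h).
\]
The copy of $Q$ at the point $0$ acts only on the factor $k[EQ]$, so it
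acts trivially on~$M_j$. Its normal closure in $N\rtimes\Omega$ is~$N$.
Hence $N$ acts trivially on~$M_j$.

Suppose that $j\leq h$ and $S(BL)\geq j$. By Lemmas \ref{lem:sing}
and~\ref{lem:trivial}, the module $H_jS(BL)$ has no nonzero
coinvariants, so $M_j=0$. For $j<h$ this says that $H_jS(BL)=0$.
Starting from $j=0$, we deduce that $S(BL)\geq h$ and that $M_j=0$ for
all $j\leq h$. Thus $\Phi_h\geq h+1$, and $H_hP(Y)\to H_hS(BL)$ is
surjective. This last map factors through the one in the statement.
\end{proof}

\section{Field automorphisms and the main theorem}\label{sec:main}

\noindent
We return to an arbitrary action of $A$ on~$N$. Modulo the kernel of the
action, each nonabelian $A$-composition factor of $N$ has the
form~\eqref{eq:minimal}. We call it \emph{$\ell$-exceptional} if it is
twisted and $L\in\cE_\ell$.

\begin{thm}\label{thm:main}
Let an elementary abelian $p$-group $A$ of rank $r\geq1$ act on a finite
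$p'$-group~$N$.
\begin{itemize}
\item[(a)] If no $A$-composition factor of $N$ is $\ell$-exceptional,
then $\Ap(N\rtimes A)$ is Cohen--Macaulay over~$\bF_\ell$.
\item[(b)] If no $A$-composition factor of $N$ is $2$-exceptional or
$3$-exceptional, then $\Ap(N\rtimes A)$ is Cohen--Macaulay. In
particular, it has the homotopy type of a wedge of $(r-1)$-spheres.
\item[(c)] In all cases, $\Ap(N\rtimes A)$ is Cohen--Macaulay over
$\bZ[1/6]$.
\end{itemize}
\end{thm}

We begin by checking that the hypothesis of (a) is suited to induction.

\begin{lemma}\label{lem:inherit}
The hypothesis of {\rm(a)} passes to invariant normal subgroups of~$N$
and to the corresponding quotients. It also passes to the action of any
subgroup of $A$ on any centralizer $C_N(P)$ with $P\leq A$.
\end{lemma}

\begin{proof}
The first assertion is the Jordan--H\"older theorem. Coprime fixed
points commute with quotients, so for the second we may assume that the
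action is~\eqref{eq:minimal}. Then $C_N(P)$ is a direct product indexed
by the orbits of $P$ on~$\Omega$, and each direct factor has stabilizer
$PA_0$ in~$A$. If $A_0\leq P$, this stabilizer acts trivially, and no
twisted composition factor arises. Otherwise the original action is
twisted, and the direct factors are isomorphic to~$L$.
\end{proof}

The heart of the proof is the following proposition.

\begin{prop}\label{prop:heart}
Suppose that the action \eqref{eq:minimal} is twisted, and that $L$ has a
generating pair $(Q,J)$ with $Q$ an $\ell'$-group. Let $h=\dim\Omega$.
Then the map
\[
H_h\big(S_\Omega(BN;kN)\big)\longrightarrow H_h\big(S_A(BN;kN)\big)
\]
is zero.
\end{prop}

\begin{proof}
Put $K=BQ$ and $K'=B(Q\cap J)$. Let $(Y',K')$ be an acyclic pair
over~$BJ$, as in Lemma~\ref{lem:model}, and set
\[
Y=K\cup_{K'}Y' .
\]
By excision and van Kampen's theorem, $(Y,K)$ is an acyclic pair, and
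$\pi_1Y$ is generated by $Q$ and~$\pi_1Y'$. The map $Y\to BL$ is
surjective on fundamental groups because $L=\langle Q,J\rangle$. Let
$A_0$ act on $K$ through its action on~$Q$, and trivially on~$Y'$. Since
$A_0$ centralizes~$J$, this defines an action on~$Y$, and
$Y^\Omega\to BN$ is $A$-equivariant. All coefficients below are those
coming from~$kN$.

Consider the subspace
\[
T=\{f\in Y_K^\Omega\mid f(a)\in Y'\text{ for all }a\notin U_f\}.
\]
Since $K\cap Y'=K'$, a function with values in $Y'$ is primitive for
$(Y,K)$ if and only if it is primitive for $(Y',K')$. So the filtration
by $\dim U_f$ breaks $S_\Omega(T)$ into the complexes
\[
S_U(K^U)\otimes E(\Omega/U;Y',K').
\]
Compare these with~\eqref{eq:filter}. By Corollary~\ref{cor:E}, the cone
of $S_\Omega(T)\to S_\Omega(Y_K^\Omega)$ is $\geq h+1$. With
Proposition~\ref{prop:wreath}, this shows that
\begin{equation}\label{eq:onto}
H_h(S_\Omega(T))\longrightarrow H_h(S_\Omega(BN))
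\quad\text{is surjective.}
\end{equation}

Next we find the simplices of $T$ that are singular for the whole
of~$A$. Suppose that $f\in T$ is fixed by
$(v,\sigma)\in\Omega\times A_0$, so that $f(a+v)=\sigma f(a)$ for
all~$a$. If $v\notin U_f$, then for each $a$ at least one of $a$ and
$a+v$ lies outside~$U_f$. The value of $f$ there is fixed by~$\sigma$,
so $f(a+v)=f(a)$. Then $v$ is a period of~$f$, which forces $v\in U_f$
after all. Conversely, $U_f\times A_0$ fixes the restriction of $f$ to
the complement of~$U_f$. Hence $f$ is singular for $A$ if and only if
its restriction to $U_f$ is singular for $U_f\times A_0$.

The same filtration therefore breaks $S_A(T)$ into the complexes
\[
S_{U\times A_0}(K^U)\otimes E(\Omega/U;Y',K').
\]
The first factor is $\geq\dim U+1$, by Quillen's theorem for the action
of $U\times A_0$ on the solvable group~$Q^U$. The second is
$\geq h-\dim U$, by Corollary~\ref{cor:E}. Thus $H_h(S_A(T))=0$. The
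composite of \eqref{eq:onto} with the map in the statement factors
through this group, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), by Lemma~\ref{lem:inherit}, it suffices to prove that $X(N,A)$
is spherical over~$k$. We use induction on~$r$, and then on~$|N|$. The
case $r=1$ is trivial, so let $r\geq2$. By Theorem~\ref{thm:Quillen} and
Lemma~\ref{lem:inherit}, we may assume that the action
is~\eqref{eq:minimal}.

Choose a subgroup of $L$ of prime order different from~$\ell$. By
Lemma~\ref{lem:model} it gives an acyclic pair over~$BL$, so
$X(N,\Omega)$ is spherical over $k$ by Proposition~\ref{prop:wreath}.
If $A_0=1$, we are done.

Suppose that $A_0\neq1$, so that $\Omega$ is a hyperplane of~$A$. By
induction and Lemma~\ref{lem:hyper}, the map
\[
\widetilde H_j(X(N,\Omega);k)\longrightarrow\widetilde H_j(X(N,A);k)
\]
is surjective for $j\leq r-2$. Its source vanishes for $j<r-2$. For
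$j=r-2$ the map is zero, by Lemma~\ref{lem:pairs},
Proposition~\ref{prop:heart} and Lemma~\ref{lem:sing}. This proves~(a).

Under the hypothesis of (b), part (a) applies to every prime~$\ell$. So
the reduced integral homology of each finite complex $X(C_N(P),A/P)$
vanishes below its dimension. Proposition~\ref{prop:pi1} and the
Hurewicz theorem now give~(b). Finally, (a) applies to every action when
$\ell\geq5$, and this gives~(c).
\end{proof}

As a consequence, the solvability hypothesis in the wedge decomposition
of Pulkus and Welker~\cite{PW} can almost be removed.

\begin{cor}
Let $N$ be a normal $p'$-subgroup of a finite group~$G$, with no
composition factor in $\cE_2\cup\cE_3$. If $\Ap(G/N)$ is connected, then
\[
\Ap(G)\simeq\Ap(G/N)\vee\bigvee_{H/N\in\Ap(G/N)}
\Ap(H)*\Ap(G/N)_{>H/N} .
\]
\end{cor}

\begin{proof}
If $H/N$ has rank~$r$, then its fibre $\Ap(H)$ is $(r-2)$-connected,
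while the preimage of the elements strictly below $H/N$ has dimension
$r-2$. This is the hypothesis of the wedge formula
\cite[Theorem~1.1]{BWW}.
\end{proof}

The proof of Theorem~\ref{thm:main} shows that exactly the following part
of Quillen's problem is left open.

\begin{ques}
Let $\ell\in\{2,3\}$, and consider a twisted action \eqref{eq:minimal}
with $L\in\cE_\ell$. Is $\widetilde H_{r-2}(X(N,A);\bF_\ell)$ zero for
every~$r$?
\end{ques}

\section{Examples}\label{sec:examples}

\noindent
We give one family where the theorem determines the homotopy type, and
one that shows where the method stops.

\begin{exm}{\bf $L_2(4^p)$ with $p\geq7$.}
Here $L$ is a $p'$-group, and a field automorphism of order $p$ has
centralizer $C=L_2(4)$, of order~$60$. Form the twisted
action~\eqref{eq:minimal} with $\dim\Omega=h$. By
Theorem~\ref{thm:main}, the poset $X(N,A)$ is a wedge of $h$-spheres for
every~$h$.

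Let $\binom hi_p$ be the number of $i$-dimensional subspaces
of~$\Omega$. There are $\binom hi_p$ subgroups of $A$ of rank $i+1$ that
contain~$A_0$, each with centralizer $C^{p^{h-i}}$. There are
$p^i\binom hi_p$ subgroups of rank $i$ that do not, each with
centralizer $L^{p^{h-i}}$. The Euler characteristic then gives the
number of spheres as
\[
|L|^{p^h}\sum_{i=0}^h(-1)^{h-i}\,p^{\binom{i+1}2}\binom hi_p
\Big(60^{-p^{h-i}}-|L|^{-p^{h-i}}\Big).
\]
\end{exm}

\begin{exm}{\bf $L_2(2^p)$ with $p\geq5$.}
Now $C$ is the symmetric group of degree~$3$. A Sylow $2$-subgroup and
$C$ form a generating pair, so $X(N,A)$ is Cohen--Macaulay over
$\bZ[1/2]$. However, there is no generating pair with $Q$ of odd order.
For such a pair $Q\cap J$ would be normal in~$C$, so that $J\leq Q$ and
$L=Q$. Thus Proposition~\ref{prop:heart} says nothing at the prime~$2$.
\end{exm}

\end{document}
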